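\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\boxprod}{\mathbin\square}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CMon}{CMon}
\DeclareMathOperator{\CAlg}{CAlg}

\begin{document}
\title{A Short Construction of the Model Structure on Commutative Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of White's theorem that commutative algebras inherit a model structure from a monoidal model category satisfying the monoid axiom and the commutative monoid axiom. The analysis of cell attachments, which is the bulk of earlier proofs, is reduced to the Yoneda lemma. We also show by example that one smallness hypothesis in the published statement is too weak, and we prove the theorem with that hypothesis corrected. The correction changes nothing if the category is combinatorial or satisfies the strong commutative monoid axiom.
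\end{abstract}

\maketitle

\section{Introduction}

Work with commutative ring spectra, or with the affine objects of homotopical algebraic geometry, usually begins with a model structure on commutative monoids in a monoidal model category $\M$. One wants its weak equivalences and fibrations to be those of $\M$. Schwede and Shipley \cite{SS} obtained such a structure for associative monoids from the monoid axiom. Lurie \cite[Proposition 4.5.4.6]{Lurie} treated commutative monoids under a freeness condition on the actions of the symmetric groups. White \cite[Theorem 3.2]{White} replaced that condition by the much weaker commutative monoid axiom.

The difficulty is to understand, as a map of $\M$, the pushout $X\to P$ of a free map $\Sym(h):\Sym K\to \Sym L$. The known answer is that it is built from the maps $X\otimes h^{\boxprod n}/\Sigma_n$. White, following \cite{SS}, constructs the stages of this filtration, defines a product on their colimit, and verifies the commutative monoid axioms and the universal property. Lurie filters $\Sym L$ by $\Sym K$-modules and changes base. Harper \cite{Harper}, building on Elmendorf and Mandell \cite{EM}, handles all operads by means of enveloping operads. There is also an approach through filtered objects \cite[\S6.2]{GKRW}.

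Here we write down the functor that $P$ corepresents \emph{on $\M$}. A map $P\to E$ is a sequence of symmetric maps $X\otimes L^{\otimes n}\to E$, each tied to its predecessor by one equation. Adding the $n$th term to such a sequence is an extension problem along $X\otimes h^{\boxprod n}/\Sigma_n$. The Yoneda lemma then supplies the attaching maps and the pushout squares, and identifies the colimit. The filtration is the known one, and Harper already describes maps out of $P$ by compatible families. Our contribution is to observe that truncating these families is the whole proof.

We work in the generality of \cite{White}. In particular, $\M$ need not be combinatorial, left proper or tractable, and its unit need not be cofibrant. One hypothesis does need repair. In \cite{White} the domains of the generating cofibrations are assumed small relative to cell complexes built from the maps $X\otimes i$, with $i$ a generating cofibration. The small object argument for commutative monoids meets the maps $X\otimes i^{\boxprod n}/\Sigma_n$ as well, and we include them. Without this change the statement is false.

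Section \ref{sec:prelim} recalls standard facts, and Section \ref{sec:main} contains the entire proof, followed by a comparison with earlier arguments. Appendix \ref{sec:example} gives the counterexample to the uncorrected statement. The proof does not depend on it.

\section{Preliminaries}\label{sec:prelim}

We use the language of \cite{Hirschhorn,Hovey}. For a class $\C$ of maps, $\C$-cell is the class of transfinite composites of pushouts of maps in $\C$. It is closed under pushouts and transfinite composition. An object $K$ is \emph{small relative to $\C$-cell} if, for all sufficiently large regular $\lambda$, maps out of $K$ commute with colimits of $\lambda$-sequences of maps in $\C$-cell. As in \cite{White}, \emph{cofibrantly generated} includes the requirement that the domains of each generating set be small relative to its cell complexes.

Let $\M$ be a cofibrantly generated, closed symmetric monoidal model category, with unit $S$, generating cofibrations $I$ and generating trivial cofibrations $J$. Write $\C\otimes\M$ for the class of maps $X\otimes f$ with $f\in\C$ and $X\in\M$. The \emph{monoid axiom} says that $(\{\text{trivial cofibrations}\}\otimes\M)$-cell consists of weak equivalences.

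We need two general facts. The first is Kan's transfer theorem \cite[Theorem 11.3.2]{Hirschhorn}.

\begin{lemma}\label{lem:transfer}
Let $F:\M\rightleftarrows\mathcal N:U$ be an adjunction with $\mathcal N$ bicomplete. Suppose that the domains of $FI$ and $FJ$ are small relative to $FI$-cell and $FJ$-cell respectively, and that $U$ takes $FJ$-cell to weak equivalences. Then $\mathcal N$ is a model category, cofibrantly generated by $FI$ and $FJ$, whose weak equivalences and fibrations are created by $U$.
\end{lemma}

The second is essentially \cite[Proposition 2.1.16]{Hovey}. We recall the argument because we apply it to proper classes.

\begin{lemma}\label{lem:retract}
In a cocomplete category, suppose every map in $\D$ is a retract of a map in $\C$-cell. Then every object small relative to $\C$-cell is small relative to $\D$-cell.
\end{lemma}

\begin{proof}
Retracts of maps in $\C$-cell are closed under pushout, and each is a retract, under its own domain, of a map in $\C$-cell. Let $(X_\beta)$ be a $\lambda$-sequence of such maps, with $X_{\beta+1}$ a retract under $X_\beta$ of $X_\beta\to Z_\beta$ in $\C$-cell. Put $Y_0=X_0$ and $Y_{\beta+1}=Y_\beta\amalg_{X_\beta}Z_\beta$, and take colimits at limit ordinals. By induction, $(X_\beta)$ is a retract of the sequence $(Y_\beta)$, whose maps lie in $\C$-cell. So every map in $\D$-cell is a retract of a map in $\C$-cell, and the same then holds for every $\lambda$-sequence of them. A retract of a bijection is a bijection, which gives the claim.
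\end{proof}

The free commutative monoid on $K$ is $\Sym K=\coprod_{n\ge0}K^{\otimes n}/\Sigma_n$. In the category $\CMon(\M)$ of commutative monoids, finite coproducts are tensor products. Limits, filtered colimits and reflexive coequalizers are formed in $\M$, since tensor powers preserve the last two. Hence $\CMon(\M)$ is bicomplete, and the pushout of $X\leftarrow A\to Y$ is the coequalizer in $\M$ of
\begin{equation}\label{eq:tensor}
X\otimes A\otimes Y\rightrightarrows X\otimes Y .
\end{equation}
For $R\in\CMon(\M)$, the category $\CAlg(R)$ of commutative $R$-algebras is $R\downarrow\CMon(\M)$.

For $h:K\to L$, let $h^{\boxprod n}:Q_n\to L^{\otimes n}$ be the $n$-fold pushout product. The object $Q_n$ is the colimit of the cube of words of length $n$ in $K$ and $L$, with the vertex $L^{\otimes n}$ removed. Let $W_i$ be the word with $K$ only in position $i$, and $W_{ij}$ the word with $K$ only in positions $i$ and $j$. Every vertex maps to some $W_i$, and a vertex mapping to both $W_i$ and $W_j$ does so through $W_{ij}$. Therefore \emph{a map $X\otimes Q_n\to E$ is a family of maps $X\otimes W_i\to E$, $1\le i\le n$, which agree in pairs on the $X\otimes W_{ij}$.} The group $\Sigma_n$ acts on $h^{\boxprod n}$ and permutes the $W_i$ transitively.

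\section{A model structure on commutative monoids}\label{sec:main}

For a class $\C$ of maps, put $\C_\Sigma=\{h^{\boxprod n}/\Sigma_n : h\in\C,\ n\ge1\}$.

\begin{defn}[\cite{White}]
The \emph{commutative monoid axiom} holds if the operations $h\mapsto h^{\boxprod n}/\Sigma_n$, $n\geq 1$, preserve trivial cofibrations. The \emph{strong} commutative monoid axiom holds if they also preserve cofibrations.
\end{defn}

\begin{theorem}\label{thm:main}
Suppose $\M$ satisfies the monoid axiom and the commutative monoid axiom. Suppose the domains of $J$ are small relative to $(J\otimes\M)$-cell, and those of $I$ relative to $(I_\Sigma\otimes\M)$-cell. Then, for every commutative monoid $R$, the category $\CAlg(R)$ has a cofibrantly generated model structure whose weak equivalences and fibrations are created in $\M$. The case $R=S$ is $\CMon(\M)$.
\end{theorem}

This is \cite[Theorem 3.2]{White}, except that the statement there has $I$ in place of $I_\Sigma$. Both smallness conditions are automatic if $\M$ is combinatorial. They are equivalent, by Lemma \ref{lem:retract}, whenever $I_\Sigma$ consists of cofibrations, and in particular under the strong axiom. In general they differ, and Theorem \ref{thm:example} shows that the version with $I$ is false. A smallness condition involving symmetric powers also appears in the work of Pavlov and Scholbach \cite[Definition 2.1]{PS}.

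Everything rests on the following proposition \cite[Proposition B.2]{White}, which we prove from scratch. We write maps out of tensor products using variables. Each variable occurs exactly once on each side of a formula, so each formula is an equation between morphisms of $\M$.

\begin{proposition}\label{prop:cells}
Let $X$ be a commutative monoid, and let $h:K\to L$ and $g:K\to X$ be maps in $\M$. Let $P$ be the pushout in $\CMon(\M)$ of $\Sym(h)$ along the map $\Sym K\to X$ adjoint to $g$. Then $X\to P$ is the composite in $\M$ of a sequence $X=P_0\to P_1\to\cdots$ in which $P_{n-1}\to P_n$ is a pushout of $X\otimes h^{\boxprod n}/\Sigma_n$.
\end{proposition}

\begin{proof}
For $E\in\M$, let $\F(E)$ be the set of sequences $(f_m)_{m\ge0}$ of $\Sigma_m$-invariant maps $f_m:X\otimes L^{\otimes m}\to E$ such that, for $m\ge1$,
\begin{equation}\label{eq:rule}
f_m(x;\,hk,l_2,\dots,l_m)=f_{m-1}(x\cdot gk;\,l_2,\dots,l_m).
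\end{equation}
Let $\F_n(E)$ be the set of such sequences that stop at $f_n$. Thus $\F=\lim_n\F_n$ and $\F_0=\M(X,-)$.

\emph{The object $P$ corepresents $\F$.} A sequence of invariant maps $f_m$ is a map $X\otimes\Sym L\to E$. By \eqref{eq:tensor}, it factors through $P$ exactly when
\[
f_{r+m}(x;\,hk_1,\dots,hk_r,l_1,\dots,l_m)=f_m(x\cdot gk_1\cdots gk_r;\,l_1,\dots,l_m)
\]
for all $r$ and $m$. The case $r=1$ is \eqref{eq:rule}, and the others follow by iteration. Restriction along $X\to P$ picks out $f_0$.

\emph{Adding one term.} Given $(f_0,\dots,f_{n-1})\in\F_{n-1}(E)$, define $\varphi_i:X\otimes W_i\to E$ by
\[
\varphi_i(x;\,l_1,\dots,k_i,\dots,l_n)=f_{n-1}(x\cdot gk_i;\,l_1,\dots,l_{i-1},l_{i+1},\dots,l_n).
\]
By \eqref{eq:rule} and the invariance of $f_{n-1}$, the restriction of $\varphi_i$ to $X\otimes W_{ij}$ is
\[
f_{n-2}\bigl(x\cdot gk_i\cdot gk_j;\,(l_t)_{t\ne i,j}\bigr).
\]
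Since $X$ is commutative, this is also the restriction of $\varphi_j$. So the $\varphi_i$ define a map $\varphi:X\otimes Q_n\to E$, naturally in $E$. It is $\Sigma_n$-invariant because $f_{n-1}$ is $\Sigma_{n-1}$-invariant.

For an invariant map $f_n$, equation \eqref{eq:rule} says that $f_n$ and $\varphi$ agree on $X\otimes W_1$. By invariance, this holds exactly when they agree on every $X\otimes W_i$, that is, on $X\otimes Q_n$. Hence
\begin{equation}\label{eq:pullback}
\F_n(E)=\F_{n-1}(E)\times_{\M(X\otimes Q_n/\Sigma_n,\,E)}\M(X\otimes L^{\otimes n}/\Sigma_n,\,E).
\end{equation}

Now suppose $P_{n-1}$ corepresents $\F_{n-1}$. By the Yoneda lemma, $\varphi$ comes from a map $X\otimes Q_n/\Sigma_n\to P_{n-1}$. By \eqref{eq:pullback}, the pushout $P_n$ of $X\otimes h^{\boxprod n}/\Sigma_n$ along this map corepresents $\F_n$. So $\colim_nP_n$ corepresents $\lim_n\F_n=\F$, and is therefore isomorphic to $P$ under $X$.
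\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The forgetful functor $U:\CAlg(R)\to\M$ preserves filtered colimits and has left adjoint $F=R\otimes\Sym(-)$. A pushout of $F(h)$ in $\CAlg(R)$ is a pushout of $\Sym(h)$ in $\CMon(\M)$. Proposition \ref{prop:cells} therefore gives
\[
U(FI\text{-cell})\subset(I_\Sigma\otimes\M)\text{-cell},\qquad
U(FJ\text{-cell})\subset(J_\Sigma\otimes\M)\text{-cell}.
\]
By the commutative monoid axiom, $J_\Sigma$ consists of trivial cofibrations. So $U(FJ\text{-cell})$ consists of weak equivalences, by the monoid axiom.

Trivial cofibrations are retracts of maps in $J$-cell, so maps in $J_\Sigma\otimes\M$ are retracts of maps in $(J\otimes\M)$-cell. By Lemma \ref{lem:retract}, the domains of $J$ are small relative to $(J_\Sigma\otimes\M)$-cell. The corresponding statement for $I$ is a hypothesis. By adjunction and the two inclusions, the domains of $FI$ and $FJ$ are small relative to $FI$-cell and $FJ$-cell. Now apply Lemma \ref{lem:transfer}.
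\end{proof}

\begin{remark}
The commutative monoid axiom was used only for $h\in J$, and the unit axiom was not used. The hypothesis on $I_\Sigma$ served only to show that the domains of $FI$ are small relative to $FI$-cell. That property is part of what \cite{White} asserts, since $FI$ is the generating set named there.
\end{remark}

\begin{remark}
We compare this with the earlier proofs. Appendix B of \cite{White} defines the attaching maps on every vertex of the cube and constructs products $P_m\otimes P_n\to P_{m+n}$. It then checks unitality, associativity, commutativity and the universal property. White notes the description \eqref{eq:tensor} of $P$ but does not use it. Starting from it makes the products and all four checks unnecessary.

Lurie does use the relative tensor product. His route requires the case $X=\Sym K$ of Proposition \ref{prop:cells}, as a statement about $\Sym K$-modules, followed by a base change. The argument above proves the general case directly, without module categories.

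The closest precedent is \cite[\S7.3]{Harper}. Harper expresses $P$ as a coequalizer involving the enveloping operad of $X$ and describes the cones on that coequalizer. He then constructs a filtration and shows that it computes the coequalizer. For commutative monoids one must also identify the enveloping operad. Above there is no enveloping operad, and the single identity \eqref{eq:pullback} both constructs the filtration and shows that it computes $P$.
\end{remark}

\appendix
\section{Insufficiency of the Uncorrected Smallness Hypothesis}\label{sec:example}

\begin{theorem}\label{thm:example}
There is a cofibrantly generated monoidal model category $\M$ with the following properties.
\begin{enumerate}
\item It satisfies the unit axiom, the monoid axiom and the commutative monoid axiom.
\item The domains of $I$ and $J$ are small relative to $(I\otimes\M)$-cell and $(J\otimes\M)$-cell respectively.
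\item No cofibrantly generated model structure on $\CMon(\M)$ has its weak equivalences and fibrations created in $\M$.
\end{enumerate}
\end{theorem}

The example exploits the fact that symmetric powers of a free $G$-set have fixed points, while products with a free $G$-set have none. It refutes cofibrant generation only. We do not know whether the hypotheses of \cite{White} always give a model structure that may fail to be cofibrantly generated.

\subsection{Simplicial $G$-sets}
For a finite group $\Gamma$, call a map of simplicial $\Gamma$-sets \emph{anodyne} if it is injective and is a weak equivalence on $H$-fixed points for all $H\le\Gamma$. These are the trivial cofibrations of the fixed point model structure, so they are the retracts of relative cell complexes on the maps $\Gamma/H\times(\Lambda^n_k\to\Delta^n)$; see \cite{Stephan}.

Let $G=\mathbb Z/2$, and let $J_0$ be this set of maps for $\Gamma=G$. Let $I_0$ consist of $J_0$ and the \emph{free cells} $G\times(\partial\Delta^n\to\Delta^n)$. Let $\Phi(Z)$ be the power set of $\pi_0(Z^G)$, made a functor by direct images. We need three facts.

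\begin{enumerate}[(a)]
\item The pushout product of an injection with an anodyne map is anodyne, as one sees on fixed points. The pushout product of an injection with a free cell is a relative complex of free cells.
\item If $j$ is anodyne, so is $j^{\boxprod n}/\Sigma_n$. Indeed, let $H\le G\times\Sigma_n$. On $H$-fixed points, the injection $j^{\boxprod n}$ is a pushout product of fixed point maps of $j$, one for each $H$-orbit in $\{1,\dots,n\}$. So $j^{\boxprod n}$ is anodyne for $G\times\Sigma_n$. The functor $(-)/\Sigma_n$ preserves colimits and takes the generating anodyne maps into $J_0$.
\item The functor $\Phi$ inverts every relative cell complex on the maps $Z\times i$ with $i\in I_0$. Indeed, each $Z\times i$ is injective and is a weak equivalence on $G$-fixed points. Fixed points commute with pushouts along injections and with transfinite composition.
\end{enumerate}

\subsection{The category $\M$}
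An object $X$ consists of a simplicial $G$-set $uX$, sets $AX$ and $TX$, and functions
\[
AX\to(uX)_0^G,\qquad \Phi(uX)\to TX .
\]
We display it as $(uX,AX,TX)$. Morphisms are compatible triples. Limits are formed componentwise. The functors $u$ and $A$ preserve colimits, and
\begin{equation}\label{eq:colim}
T(\colim X_k)=\Phi(\colim uX_k)\amalg_{\colim\Phi(uX_k)}\colim TX_k .
\end{equation}

Put $u(X\otimes Y)=uX\times uY$ and $A(X\otimes Y)=AX\times AY$. Let $T(X\otimes Y)$ be the pushout of
\[
\Phi(uX\times uY)\leftarrow(\Phi(uX)\times AY)\amalg(AX\times\Phi(uY))\to(TX\times AY)\amalg(AX\times TY).
\]
Here $b\in AY$ gives $\Phi$ of the inclusion $(-,b):uX\to uX\times uY$, and likewise for $a\in AX$.

For any bracketing, $T(X_1\otimes\dots\otimes X_n)$ is $\Phi(\prod uX_i)$ with one copy of $TX_i$ glued on along $\Phi(uX_i)$ for each $i$ and each element of $\prod_{j\ne i}AX_j$. So $\otimes$ is symmetric monoidal, with unit $S=(*,*,\Phi(*))$. It is closed, with internal hom
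\[
[Y,Z]=\bigl((uZ)^{uY},\ \M(Y,Z),\ (TZ)^{AY}\bigr),
\]
where the map from $\Phi((uZ)^{uY})$ is given by evaluation at the points of $AY$.

The functor $u$ has left adjoint $Z^\flat=(Z,\varnothing,\Phi(Z))$. The functor $T$ is corepresented by $e=(\varnothing,\varnothing,\Phi(\varnothing)\amalg *)$. A map has the right lifting property against the fold map $\nabla:e\amalg e\to e$ exactly when it is injective on $T$.

\subsection{The model structure}
Let $I=I_0^\flat\cup\{\nabla\}$ and $J=J_0^\flat\cup\{\nabla\}$. Let $\mathscr W$ be the class of maps $f$ such that $uf$ is a weak equivalence of underlying simplicial sets.

The domains of $I_0^\flat$ are small because $u$ preserves colimits. By (c), $\Phi u$ inverts every map in $(I\otimes\M)$-cell. By \eqref{eq:colim}, $T$ then preserves colimits of sequences of such maps, so $e\amalg e$ is small relative to them. Since $J\subset I$, this proves (2).

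The class $\mathscr W$ satisfies two out of three, is closed under retracts, and contains $J$-cell. If $p$ has the right lifting property against $J$, then $up$ is a Kan fibration. Such a $p$ therefore lifts against $I$ exactly when it lies in $\mathscr W$. With smallness, these are the hypotheses of the recognition theorem \cite[Theorem 2.1.19]{Hovey}. So $\M$ is a model category with weak equivalences $\mathscr W$, cofibrantly generated by $I$ and $J$.

Call $f:X\to Y$ \emph{tame} if $Af$ is bijective and $TY$ is covered by the images of $TX$ and $\Phi(uY)$. The maps in $I$ are tame. By \eqref{eq:colim}, tame maps are closed under pushouts, transfinite composition and colimits in the arrow category. They are also closed under retracts. Hence every cofibration is tame. If $f$ is tame, the formula for $T(X\otimes Y)$ shows that $f\boxprod f'$ is tame for every $f'$. It follows that $f^{\boxprod n}/\Sigma_n$ is tame too.

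A tame map $f$ factors as a pushout of $(uf)^\flat$ followed by a map that is bijective on $u$ and $A$ and surjective on $T$. The second map lifts against all maps injective on $T$, so it is a trivial cofibration. Thus a tame $f$ is a trivial cofibration if $uf$ is anodyne, and a cofibration if $uf$ is a relative complex of free cells.

Now (a) gives the pushout product axiom on generators, which suffices \cite[Lemma 3.5]{SS}. Since $u$ takes trivial cofibrations to anodyne maps, (b) gives the commutative monoid axiom and (a) gives the monoid axiom. The unit axiom holds because $u$ takes a cofibrant replacement of $S$ to a weakly contractible simplicial set. This proves (1).

\subsection{Commutative monoids in $\M$}
Let $Z$ be a commutative monoid in simplicial $G$-sets, with unit $1$, and let $\Phi(Z)\to V$ be a function. Then $(Z,\{1\},V)$ is a commutative monoid in $\M$, whose product is that of $Z$ together with the identity on both copies of $V$. In particular, every set $B$ gives a commutative monoid
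\[
C(B)=(*,\{1\},\Phi(*)\amalg B),
\]
and every function $B\to V$ gives a homomorphism $C(B)\to(Z,\{1\},V)$.

Suppose $\CMon(\M)$ has the inherited model structure, with a set $I'$ of generating cofibrations. The map $p:C(\{a,b\})\to C(\{c\})$ is not injective on $T$, so it is not a trivial fibration. Hence some $D\to D'$ in $I'$ has an unsolvable lifting problem against $p$. The top map $D\to C(\{a,b\})$ must hit $a$ or $b$, since otherwise the section $c\mapsto a$ of $p$ would supply a lift. So there is a homomorphism $D\to C(\{c\})$ that hits $c$.

For an ordinal $\beta$, let $\N[\beta\times G]$ be the free commutative monoid on the set $\beta\times G$, and put
\[
Y_\beta=\Sym\bigl((\beta\times G)^\flat\bigr)=\bigl(\N[\beta\times G],\ \{1\},\ \Phi(\N[\beta\times G])\bigr).
\]
For every infinite regular cardinal $\lambda$, the $Y_\beta$ with $\beta<\lambda$ form a $\lambda$-sequence of cofibrations with colimit $Y_\lambda$.

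Let $t\in TY_\lambda$ be the set of \emph{all} fixed points of $\N[\lambda\times G]$. It does not come from any $TY_\beta$ with $\beta<\lambda$, because the fixed point $\sum_{\gamma\in G}(\beta,\gamma)$ is not in $\N[\beta\times G]$. Sending $c$ to $t$ gives a homomorphism
\[
D\to C(\{c\})\to Y_\lambda
\]
that factors through no $Y_\beta$ with $\beta<\lambda$. So $D$ is not small relative to the cofibrations. But every cofibration is a retract of a map in $I'$-cell, and $D$ is small relative to $I'$-cell. This contradicts Lemma \ref{lem:retract} and proves (3). \qed

\end{document}
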